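# The exact ill-conditioning of rectangular Fourier submatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnett asked at what exponential rate a contiguous $p\times q$ submatrix of the $N\times N$ Fourier matrix is ill-conditioned. For $p,q$ proportional to $N$, the answer was known only when $p=q$. We determine the condition number for all $N,p,q$, up to an absolute constant factor. We also find the exponential rate of every singular value, and prove that equally spaced nodes are the worst separated nodes up to polynomial factors. This gives the sharp exponential constant in sparse super-resolution.

## 1. Introduction

Throughout, $1\le q\le p<N$ are integers, and
$$\alpha=p/N,\qquad \beta=q/N,\qquad h=\pi/N .$$
All constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.

Call $X\subset\mathbb R/N\mathbb Z$ *separated* if its points are at mutual distance at least 1. For $|X|=q$, let $\sigma_1(X)\ge\dots\ge\sigma_q(X)$ be the singular values of
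$$V(X)=N^{-1/2}\big(e^{2\pi i jx/N}\big)_{0\le j<p,\ x\in X}.$$
Let $I=\{-\frac{q-1}2,\dots,\frac{q-1}2\}$. Translating $X$ or the range of $j$ does not change the singular values. So the $\sigma_k(I)$ are the singular values of every cyclically contiguous $p\times q$ or $q\times p$ submatrix of the unitary Fourier matrix.

### Previous results

*Contiguous submatrices.* Moitra [10] proved exponential ill-conditioning. Barnett [2] asked for the rate as a function of $(\alpha,\beta)$. Up to algebraic factors, he bounded the condition number below by $e^{\frac\pi2\beta(1-\alpha)N}$ and by $(4/e\pi\alpha)^q$. Slepian's asymptotics for the prolate matrix [13] describe the limit $\beta/\alpha\to0$.

Shah and Urschel [12] found the exact rate and the polynomial factor for square submatrices, with constants depending on $\alpha$. They also showed that equally spaced nodes give the worst rate for square Vandermonde matrices. They note that their bounds are loose for $p\ne q$ and leave that case open [12, Remark 1.4]. For the other singular values, Zhu et al. [15] bound the width of the transition region.

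*Separated nodes.* For rectangular matrices, lower bounds of the form $(c\alpha)^{q-1}$ with non-optimal $c$ appear in [3, 4, 5, 8, 9]. For example, $c=1/(2e)$ in [8]. Batenkov and Goldman [3] point out the gap in the constants. Several of these papers also exploit a decomposition into clusters, which we do not consider.

### New results

Put $M=\min(p+q,\,2N-p-q)$ and
$$\Pi=\prod_{p-q<j<M}\tan\frac{\pi j}{4N},\qquad 
\rho=\int_{(\alpha-\beta)/2}^{(\alpha+\beta)/2}\log\cot\frac{\pi t}2\,dt .$$

**Theorem 1.** For all $1\le q\le p<N$,
$$\sigma_q(I)^2\asymp\sqrt{1+q(1-\alpha)}\;\Pi,\qquad \sigma_1(I)^2\asymp\min(1,pq/N).$$
In particular, the condition number is $\exp(N\rho+O(\log N))$.

This answers Barnett's question for every shape. For $(\alpha,\beta)=(\frac12,\frac14)$, the results of [2, 12] place the rate between $0.19$ and $0.48$. Its value is $\rho\approx0.230$.

**Theorem 2.** Every separated set $X$ of $q$ nodes satisfies
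$$\sigma_q(X)\gtrsim q^{-3/2}\alpha^{-1/2}e^{-N\rho}\gtrsim q^{-2}\sigma_q(I).$$

To describe the whole spectrum, put $a=\cos\pi\alpha$, $b=\cos\pi\beta$ and $\tau_*=(1+a)(1-b)$. For $0\le\tau\le\tau_*$ define
$$w_\tau(\theta)=a-\frac{\tau}{\cos\theta-b},$$
$$\kappa(\tau)=\frac1{\pi^2}\int_0^{\pi\beta}\arccos\max(w_\tau,-1)\,d\theta,\qquad
r(\tau)=\frac1{2\pi}\int_0^\pi\operatorname{arcosh}\max(|w_\tau|,1)\,d\theta .$$
The function $\kappa$ increases continuously and strictly from $\alpha\beta$ to $\beta$. For $0\le k\le q$, define $\tau_k$ by $\kappa(\tau_k)=\max(k/N,\alpha\beta)$.

**Theorem 3.** There is an absolute constant $C$ such that, for $1\le k\le q$ and every separated set $X$ of $q$ nodes,
$$\sigma_k(X)\ge N^{-C}e^{-Nr(\tau_k)},\qquad \sigma_k(I)\le N^{C}e^{-Nr(\tau_k)} .$$

Thus $I$ minimizes all singular values simultaneously, up to polynomial factors.

Fix $q$ and let $N\to\infty$ with $p/N$ convergent. Theorems 1 and 2 then give a form of Ingham's inequality below the critical length.

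**Corollary 4.** Let $0<\alpha<1$ and $T=\tan(\pi\alpha/4)$. If $x_1,\dots,x_q\in\mathbb R$ are at mutual distance at least 1, then
$$\int_0^\alpha\Big|\sum_m c_me^{2\pi ix_mt}\Big|^2dt\gtrsim q^{-3}\,T^{2q-1}\sum_m|c_m|^2 .$$
For consecutive integers, the best constant is $\asymp\sqrt{1+q(1-\alpha)}\,T^{2q-1}$.

Demanet and Nguyen [5] study the number $\varepsilon_q$ for which $\alpha\varepsilon_q^2$ is the best constant valid for all sets of $q$ integers. They show that the minimax noise amplification for $k$-sparse signals, at super-resolution factor $1/\alpha$, is $\asymp1/\varepsilon_{2k}$. They prove $\varepsilon_q\ge c\,(\frac14\sin\frac{\pi\alpha}2)^{q-1}$ for small $\alpha$, and conjecture that smallness is unnecessary. Corollary 4 gives
$$q^{-3/2}T^{q-1}\lesssim\varepsilon_q\lesssim q^{1/4}T^{q-1}.$$
Since $T\ge\frac12\sin\frac{\pi\alpha}2$, this proves their conjecture and identifies the exact base.

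### Method

Theorem 1 uses the idea with which Osipov [11] bounded the eigenvalues of the continuous prolate operator. One passes to a Legendre basis, rescales the resulting three-term recurrence, and compares ratios of consecutive terms with the larger characteristic root. We apply it to Legendre polynomials of a discrete arc and make the comparison two-sided. The product of the characteristic roots produces $\Pi$.

For Theorems 2 and 3, we treat a characteristic root as an analytic function on the disc and use its argument as a density of zeros. An inner function carries this density from $I$ to an arbitrary separated set.

## 2. Proof of Theorem 1

Notation introduced in this section is local to it.

### 2.1. Reductions

Unitarity and the Frobenius norm give $\sigma_1(I)^2\le\min(1,pq/N)$. For the converse, take a $p'\times q'$ sub-block with $p'q'\le N/2$ and $p'q'\asymp\min(pq,N)$. After centering its indices, all entries have argument at most $\pi/4$ in absolute value. So its squared norm is $\gtrsim p'q'/N$.

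Write the unitary Fourier matrix as $\begin{pmatrix}A&*\\ C&D\end{pmatrix}$, with $A$ of size $p\times q$. Both $A^*A$ and $DD^*$ have least eigenvalue $1-\|C\|^2$. Hence $\sigma:=\sigma_q(I)$ is invariant under $(p,q)\mapsto(N-q,N-p)$. So are $\Pi$ and $q(1-\alpha)$. **In §§2.1–2.5 we therefore assume $p+q\le N$.**

Put
$$s(m)=\sin(hm/2),\qquad y=\cos(hp/2)\asymp1-\alpha .$$
Index the rows by $B=\{-\frac{p-1}2,\dots,\frac{p-1}2\}$, and let $\Lambda=(B+\mathbb Z)/N\mathbb Z$. For $f(k)=\sum_{x\in I}c_xe^{2ihkx}$, Parseval's identity gives $\sum_\Lambda|f|^2=\int_0^N|f|^2=N\|c\|^2$. Thus
$$\sigma^{-2}=\max_f\frac{\sum_\Lambda|f|^2}{\sum_B|f|^2}.$$

These $f$ are exactly the functions $F(\sin hk)+\cos hk\;G(\sin hk)$, where $F$ and $G$ are polynomials of degree at most $q-1$ and $q-2$, with the parities of $q-1$ and $q-2$ respectively. The two summands have opposite parity in $k$, so they are orthogonal on $B$ and on $\Lambda$.

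We have $\cos hk\ge y$ on $B$ and $|\cos hk|\le y$ on $\Lambda\setminus B$. Deleting the factor $\cos hk$ from the second summand therefore cannot decrease its quotient. Hence
$$\sigma^{-2}\le1+\max_{F\text{ real},\ \deg F<q}\frac{\sum_{\Lambda\setminus B}F(|\sin hk|)^2}{\sum_BF(\sin hk)^2}.\tag{1}$$

### 2.2. Legendre polynomials of a discrete arc

Let $P_0,\dots,P_{p-1}$ be the orthonormal polynomials, with positive leading coefficients, for
$$\langle F,G\rangle=\sum_{k\in B}F(\sin hk)\,G(\sin hk)\cos hk .$$
Then $P_0^2=s(1)/s(p)\asymp1/p$. The polynomial $P_m$ has the parity of $m$, and its zeros lie in $(-s(p),s(p))$. These polynomials are of Askey–Wilson type [1]. We derive their recurrence directly.

**Lemma 5.** The coefficients in $tP_m=c_{m+1}P_{m+1}+c_mP_{m-1}$ are given, for $1\le m<p$, by
$$c_m^2=\frac{(1-y_m^2)\,s(2m)^2}{4\,s(2m-1)\,s(2m+1)},\qquad y_m=\frac{y}{\cos(hm/2)} .$$

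*Proof.* Write $t=\sin hk=(z+z^{-1})/2$ with $z=e^{i(\pi/2-hk)}$. Define
$$\delta f(k)=\frac{f(k+\frac12)-f(k-\frac12)}{2\cos hk},\qquad \mathcal D=\delta\,(t^2-s(p)^2)\,\delta .$$
Then $\delta z^m=2s(m)z^m/(z-z^{-1})$. So $\mathcal D$ maps polynomials in $t$ to polynomials without raising the degree.

The factor $t^2-s(p)^2$ vanishes at $k=\pm p/2$. Hence $\mathcal Df|_B$ depends only on $f|_B$, and summation by parts shows that $\mathcal D$ is symmetric. Each $P_m$ is therefore an eigenfunction. So is the polynomial of degree $p$ vanishing at all the nodes, which plays the role of $P_p$.

Since $t^2-s(p)^2=\frac14(z-z^{-1})^2+y^2$, expansion in decreasing powers of $z$ gives
$$\mathcal Dz^m=s(m)s(m+1)z^m+s(m)\big[s(m+1)+(4y^2-1)s(m-1)\big]z^{m-2}+\cdots .$$
Write $P_m$ as a multiple of $z^m+e_mz^{m-2}+\cdots$. Compare coefficients, using $s(m)s(m+1)-s(m-2)s(m-1)=s(2)s(2m-1)$. This yields
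$$e_m=\frac{s(1)s(2m)+4y^2s(m)s(m-1)}{s(2)\,s(2m-1)}\qquad(1\le m\le p).$$
The recurrence gives $4c_m^2=1+e_m-e_{m+1}$. The identities
$$s(2m+2)s(2m-1)-s(2m)s(2m+1)=-s(1)s(2),$$
$$s(m+1)s(2m-1)-s(m-1)s(2m+1)=s(m)s(2)$$
show that
$$e_{m+1}-e_m=\frac{4y^2s(m)^2-s(1)^2}{s(2m-1)s(2m+1)} .$$
Finally, use $s(2m-1)s(2m+1)=s(2m)^2-s(1)^2$ and $2y\,s(m)=y_ms(2m)$. ∎

### 2.3. Comparison with the characteristic root

Call $m\ge 0$ *admissible* if $m+1\le\min(p,N/2)$. In particular $q-1$ is admissible. In this range $y_m$ is increasing, $y_m<1$, and $y\le y_m\le\sqrt2\,y$. Put
$$t_*=\cos(h/2)\ge s(p),\qquad \ell_m=\min(m+1,1/y),\qquad R_m=\prod_{j=1}^m\frac{1+y_j}{1-y_j}.$$
We have
$$R_m/R_{m-1}\ge e^{2y},\qquad\text{and}\qquad R_m/R_{m-1}=e^{O(y)}\ \text{ if }y\le\tfrac12 .\tag{2}$$

**Lemma 6.** For admissible $m$, $\;P_m(t_*)^2\asymp\ell_mR_m/p$.

*Proof.* We may assume $m\ge1$. Define $Z_j$ by
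$$P_j(t_*)=P_0\sqrt{\frac{s(2j+1)}{s(1)}}\;Z_j\prod_{i=1}^j(1-y_i^2)^{-1/2}.$$
Since $2t_*s(2j+1)=s(2j)+s(2j+2)$, Lemma 5 gives $Z_0=Z_1=1$ and, for $1\le j<m$,
$$Z_{j+1}-Z_j=\lambda_j\big(Z_j-Z_{j-1}+y_j^2Z_{j-1}\big),\qquad \lambda_j=\frac{s(2j)}{s(2j+2)}\in\Big[\frac j{j+1},1\Big].$$
With $\lambda_j$ replaced by 1, the characteristic roots are $1\pm y_j$. It suffices to prove
$$Z_m\asymp(1+my)^{-1/2}\prod_{j=1}^m(1+y_j).\tag{3}$$

Put $v_j=Z_j/Z_{j-1}-1$ and $u_j=(v_j+y_j^2)/(1+v_j)$. Then $v_1=0$ and $v_{j+1}=\lambda_ju_j$. The map $v\mapsto(v+y_j^2)/(1+v)$ is increasing and fixes $y_j$. By induction,
$$0\le v_j\le y_j,\qquad 0\le u_j\le\min(y_j,\,jy_j^2).$$

Let $\epsilon_j=1-u_j/y_j$. We have
$$y_j-u_j=\frac{(1-y_j)(y_j-v_j)}{1+v_j},\qquad 
\frac{v_j}{y_j}=\frac{s(j-1)}{s(j)}(1-\epsilon_{j-1})\ge\frac{j-1}j(1-\epsilon_{j-1}),$$
where we set $\epsilon_0=0$. Hence $j\epsilon_j\le(1-y)\big(1+(j-1)\epsilon_{j-1}\big)$. Induction gives $\epsilon_j\le1/(jy)$.

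Now multiply the exact identities $1+v_j=(1+y_j)(y_j+v_j)/(y_j+u_j)$:
$$\frac{Z_m}{\prod_{j\le m}(1+y_j)}=\frac{y_1}{y_m+u_m}\prod_{j<m}\frac{y_{j+1}+\lambda_ju_j}{y_j+u_j}
\asymp\prod_{j<m}\Big(1-(1-\lambda_j)\frac{u_j}{y_j+u_j}\Big).$$
Here replacing $y_{j+1}$ by $y_j$ costs a total factor of at most $y_m/y_1\le\sqrt2$.

Every factor in the last product lies in $[\frac12,1]$. For $j\le1/y$ it is $1-O(y)$, because $u_j\le jy_j^2$. These factors contribute $\asymp1$.

For $j>1/y$ we have $u_j/(y_j+u_j)=\frac12-O(1/(jy))$, so the factor equals $\sqrt{\lambda_j}\,\exp O(1/(j^2y))$. The errors sum to $O(1)$. The product of these $\sqrt{\lambda_j}$ telescopes to a quantity $\asymp(1+my)^{-1/2}$. This proves (3). ∎

Lemma 6 and (2) imply
$$\sum_{j\le m}P_j(t_*)^2\asymp\sum_{\substack{j\le m\\ j\equiv m\ (2)}}P_j(t_*)^2\asymp\ell_mP_m(t_*)^2 .\tag{4}$$
The upper bound follows by summing a geometric series. The lower bound is trivial for $y>\frac12$. For $y\le\frac12$, all terms with $m-j<\ell_m/2$ are comparable.

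Next we need the shape of $P_m$ near $t_*$. Summing over the zeros $\zeta$ of $P_m$, put
$$A_m=\sum_\zeta\frac1{t_*^2-\zeta^2}=\frac{P_m'(t_*)}{t_*P_m(t_*)} .$$
For $j<m$, the proof of Lemma 6 gives
$$\frac{c_{j+1}P_{j+1}(t_*)}{P_j(t_*)}=\frac{s(2j+2)(1+v_{j+1})}{2s(2j+1)}\asymp1 .$$
By the Christoffel–Darboux formula and (4),
$$A_{j+1}-A_j=\frac{\sum_{i\le j}P_i(t_*)^2}{t_*c_{j+1}P_j(t_*)P_{j+1}(t_*)}\asymp\ell_j .$$
So $A_m$ is increasing, and $1+A_m\asymp(m+1)\ell_m\le N^2$.

For $t=|\sin hk|$, symmetry of the zeros gives
$$\frac{P_m(t)^2}{P_m(t_*)^2}=\prod_\zeta\Big(1-\frac{\cos^2hk-s(1)^2}{t_*^2-\zeta^2}\Big).$$
Since $A_ms(1)^2\lesssim1$, we conclude that
$$P_m(t)^2\lesssim P_m(t_*)^2e^{-A_m\cos^2hk}\qquad\text{if }t\ge s(p),\tag{5}$$
$$P_m(t)\ge\tfrac12P_m(t_*)\qquad\text{if }A_m\cos^2hk\le\tfrac12 .\tag{6}$$

Put $\ell=\ell_{q-1}$ and
$$\Omega=\frac Np\,\frac{R_{q-1}}{\sqrt{1+qy}} .$$
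We have
$$\frac{1+y_j}{1-y_j}=\cot\frac{\pi(p+j)}{4N}\cot\frac{\pi(p-j)}{4N},\qquad \frac Np\asymp\cot\frac{\pi p}{4N}.$$
So the formula for $\sigma$ in Theorem 1 is equivalent to $\sigma^{-2}\asymp\Omega$.

### 2.4. Proof that $\sigma^{-2}\gtrsim\Omega$

If $qy<\frac12$, then $p>2N/3$, and (2) gives $\Omega\asymp1\le\sigma^{-2}$.

Otherwise $y\ell\ge\frac12$. Take the test function $F(\sin hk)$ with
$$F=\sum_{j<q,\ j\equiv q-1\ (2)}P_j(t_*)P_j .$$
By (4) and Lemma 6, $K:=\langle F,F\rangle\asymp\ell^2R_{q-1}/p$. Also $\sum_BF(\sin hk)^2\le K/y$.

By (6), $F(\sin hk)\ge K/2$ on an interval around $k=N/2$ of length $\gtrsim N/\sqrt{q\ell}$. Therefore
$$\sigma^{-2}\ge\frac{\int_0^NF(\sin hk)^2\,dk}{K/y}\gtrsim\frac{yKN}{\sqrt{q\ell}}\asymp y\ell\,\Omega\gtrsim\Omega .$$

### 2.5. Proof that $\sigma^{-2}\lesssim\Omega$

We use a smoothly truncated reproducing kernel to remove the weight $\cos hk$.

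Let $L=\lceil\ell/2\rceil$ and $n=q+L-2$. If $L>1$, then $y<\frac12$, so $p>2N/3$ and $n+1\le3q/2<N/2$. Thus $n$ is always admissible. Put $g_m=1$ for $m<q$, and $g_m=(n+1-m)/L$ for $q\le m\le n+1$.

Fix $t\in[s(p),1]$, and set
$$H=\sum_{m\le n}g_mP_m(t)P_m,\qquad K(t)=\sum_{m\le n}P_m(t)^2 .$$
Then $F(t)=\langle F,H\rangle$ whenever $\deg F<q$, and $\langle H,H\rangle\le K(t)$.

Define $b_{-1}=0$ and $b_m=tP_m(t)^2-b_{m-1}$. For $m<n$, the recurrence gives $b_m=c_{m+1}P_m(t)P_{m+1}(t)\ge0$. Hence $b_m\le P_m(t)^2$ for all $m\le n$. Writing $H_k=H(\sin hk)$ and using the recurrence again,
$$\sum_B(t-\sin hk)H_k^2\cos hk=\sum_{m\le n}b_m(g_{m+1}-g_m)^2\le L^{-2}K(t).$$
Moreover, $\cos^2hk\le2(1-t)+2(t-\sin hk)$ and $1-t\le y^2\le\ell^{-2}$. Therefore
$$\sum_BH_k^2\cos^3hk\lesssim\ell^{-2}K(t).$$
Cauchy–Schwarz now gives $\sum_BH_k^2\cos^2hk\lesssim K(t)/\ell$. A second application gives
$$F(t)^2\lesssim\frac{K(t)}\ell\sum_BF(\sin hk)^2 .$$

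Insert this into (1). Apply (5), Lemma 6, and the bound $\sum_\Lambda e^{-A_m\cos^2hk}\lesssim N/\sqrt{(m+1)\ell_m}$. We obtain
$$\sigma^{-2}\lesssim1+\frac{N}{p\,\ell}\sum_{m\le n}\frac{R_m}{\sqrt{1+my}} .$$
By (2), successive terms grow by a factor of at least $e^y$. So $\Omega\gtrsim1$, and the sum is $O(\ell)$ times its last term. That term is $\asymp R_{q-1}/\sqrt{1+qy}$ by (2), since $L-1\le1/y$, and $y<\frac12$ whenever $L>1$. Hence $\sigma^{-2}\lesssim\Omega$.

### 2.6. From the product to the integral

We now drop the assumption $p+q\le N$. Let $\psi(u)=\log\cot(\pi u/4N)$ and $d=p-q+1$. Since $\psi(2N-u)=-\psi(u)$, we have $2N\rho=\int_{d-1}^M\psi$.

On $(0,N]$, the function $\psi$ is nonnegative, decreasing and convex, and equals $\log(N/u)+O(1)$. Monotonicity and the trapezoid rule on $[d,M]$ give
$$\log\frac1\Pi\le2N\rho\le\log\frac1\Pi+\frac{\psi(d)+\psi(M)}2+O(1).$$
Thus
$$e^{-2N\rho}\le\Pi\lesssim\frac{N}{\sqrt{dM}}\,e^{-2N\rho}.$$
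This completes the proof of Theorem 1. ∎

We also have $p\le qd$, $d\le M$ and $p(1-\alpha)\le M$. Hence $(1+q(1-\alpha))p^2\le2q^2dM$, and so
$$\sigma_q(I)^2\lesssim q\,\alpha^{-1}e^{-2N\rho}.\tag{7}$$

## 3. Densities of zeros

Let $\mathcal P=\operatorname{span}\{e^{2ihjx}:0\le j<p\}$. Suppose that $g_x\in\mathcal P$ satisfy $g_x(x')=\delta_{xx'}$ for $x,x'$ in a $k$-element subset $X'\subset X$. Their coefficient vectors, multiplied by $\sqrt N$, form a left inverse of $V(X')$. Its Frobenius norm gives
$$\sigma_k(X)^{-2}\le\sigma_k(X')^{-2}\le\sum_{x\in X'}\int_0^N|g_x|^2 .\tag{8}$$
This use of Lagrange polynomials is standard [9, 12]. In the rectangular case, the difficulty is to place their remaining zeros optimally.

Let $\mathcal L(z)=\log|2\sin hz|$. The *potential* of a density $0\le\eta\le1$ on $\mathbb R/N\mathbb Z$ is
$$U(z)=\int_0^N\mathcal L(z-u)\,\eta(u)\,du .$$
We identify $x$ with $e^{i\theta}$, where $\theta=2hx$. The Fourier series of $\mathcal L$ shows that $U$ is absolutely continuous with $U'=\pi\tilde\eta$, where $\tilde\eta$ is the conjugate function. Write $\operatorname{osc}U=\max_{\mathbb R}U-\min_{\mathbb R}U$.

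Grünbaum's tridiagonal matrix [6], which commutes with the Gram matrix of a contiguous block, has symbol $(\cos\theta-b)(\cos\xi-a)$. The characteristic roots of its eigenvalue recurrence are $e^{\pm i\xi}$, where $\cos\xi=w_\tau(\theta)$. This motivates the next definition, although the commutation is not needed in the proofs. Let $J=(-q/2,q/2)$ and
$$\eta_\tau(x)=\frac1\pi\arccos\Big(\max\big(-1,\min(1,w_\tau(2hx))\big)\Big).$$
Then $\int_J\eta_\tau=N\kappa(\tau)$. Let $U_\tau$ be the potential of $\eta_\tau$.

**Lemma 7.** Let $0\le\tau\le\tau_*$.

(a) We have $\int_0^N\eta_\tau=p$ and $\operatorname{osc}U_\tau=Nr(\tau)$. The function $U_\tau$ equals its minimum on $\{x\in J:\eta_\tau<1\}$ and its maximum on $\{x\notin\bar J:\eta_\tau>0\}$.

(b) Let $X$ be a separated set of $q$ nodes, and put $E=X+(-\frac12,\frac12)$. There is a measure-preserving map $\varphi$ of $\mathbb R/N\mathbb Z$ with $\varphi^{-1}(J)=E$ almost everywhere, such that the potential of $\eta_\tau\circ\varphi$ has oscillation at most $Nr(\tau)$.

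*Proof.* (a) For $|\zeta|<1$, put
$$w(\zeta)=a-\frac{\tau}{\frac12(\zeta+\zeta^{-1})-b}.$$
The point $\frac12(\zeta+\zeta^{-1})$ avoids $[-1,1]$. So if $\tau>0$, any real value of $w$ lies strictly between $a-\tau/(1-b)$ and $a+\tau/(1+b)$. Both numbers lie in $[-1,1]$, because $\tau\le\tau_*$ and $a\le b$.

Hence $\xi=\arccos w$ is analytic in the disc, with $0<\operatorname{Re}\xi<\pi$ and $\xi(0)=\pi\alpha$. It extends continuously to the circle except at $e^{\pm i\pi\beta}$. Since $\operatorname{Im}w\le0$ in the upper half-disc, the boundary values for $|\theta|<\pi$ are
$$\operatorname{Re}\xi=\pi\eta_\tau,\qquad \operatorname{Im}\xi=\operatorname{sgn}\theta\cdot\operatorname{arcosh}\max(|w_\tau|,1).$$
Thus $\eta_\tau$ has mean $\alpha$, and $U_\tau'=\operatorname{Im}\xi$. So $U_\tau$ is even and nondecreasing on $[0,N/2]$, with total increase $Nr(\tau)$. The two sets in (a) are arcs, possibly empty, centered at $0$ and at $N/2$. On them $U_\tau'=0$.

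(b) Let $H_E$ be analytic in the disc, with real part the Poisson integral of $1_E$ and with $H_E(0)=\beta$. Define $H_J$ in the same way. Then $H_J$ maps the disc conformally onto the strip $0<\operatorname{Re}z<1$, and takes $J$ to the line $\operatorname{Re}z=1$.

It follows that $\varphi=H_J^{-1}\circ H_E$ is an inner function with $\varphi(0)=0$ and $\varphi^{-1}(J)=E$ almost everywhere. It preserves Lebesgue measure on the circle, because all its positive powers have mean zero. This is the argument behind Löwner's lemma and the Stein–Weiss theorem [14].

The analytic function $\xi\circ\varphi$ has bounded real part and is real at $0$. So the potential of $\eta_\tau\circ\varphi$ has derivative $(\operatorname{Im}\xi)\circ\varphi$. Its oscillation is at most
$$\frac12\int_0^N|(\operatorname{Im}\xi)\circ\varphi|=\frac12\int_0^N|\operatorname{Im}\xi|=Nr(\tau).\qquad∎$$

## 4. Proof of Theorem 3

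Let $\mathcal L_*=\max(\mathcal L,-\log N)$. Its supremum norm and total variation are $O(\log N)$, and $\|\mathcal L_*-\mathcal L\|_1=O(1)$. It equals $\mathcal L$ at distance at least $\frac12$ from $N\mathbb Z$.

Let $0\le\eta\le1$ have integral $p$ and potential $U$. Let $Z$ be a set of $p$ points of *discrepancy* at most 3, meaning that $|\#(Z\cap A)-\int_A\eta|\le3$ for every arc $A$. Integration by parts gives
$$\sum_{\zeta\in Z}\mathcal L_*(x-\zeta)=U(x)+O(\log N).$$
Suppose $\zeta\in Z$ is at distance at least $\frac12$ from the rest of $Z$. Then its Lagrange polynomial $g_\zeta\in\mathcal P$ satisfies
$$\log|g_\zeta(x)|=\sum_{\zeta'\ne\zeta}\big(\mathcal L(x-\zeta')-\mathcal L(\zeta-\zeta')\big)\le U(x)-U(\zeta)+O(\log N).\tag{9}$$
The same properties of $\mathcal L_*$ give $|U(x)-U(x')|\lesssim\log N$ for $|x-x'|\le1$.

**Lower bound.** Take $\eta=\eta_{\tau_k}\circ\varphi$ and $W(x)=\int_0^x\eta$. For almost every $u\in(0,1)$, the set $\{x\bmod N:W(x)\in u+\mathbb Z\}$ is separated, has $p$ points, and has discrepancy at most 1. On average over $u$, it has $\int_E\eta\ge k$ points in $E$.

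Choose $u$ giving at least $k$ such points. Each cell $x+(-\frac12,\frac12)$, with $x\in X$, contains at most one of them. Move $k$ of these points to the centers of their cells. The new set has discrepancy at most 3, and each moved point is at distance at least $\frac12$ from all the others. Now (8), (9) and Lemma 7(b) give $\sigma_k(X)\ge N^{-C}e^{-Nr(\tau_k)}$.

**Upper bound.** We first show that
$$\sigma_k(I)\le N^Ce^{-Nr(\tau_{k-1})}.\tag{10}$$
This is trivial if $\tau_{k-1}=0$.

Otherwise take $\eta=\eta_{\tau_{k-1}}$ and $W(x)=\int_{-q/2}^x\eta$. Let $Z$ consist of those $x\in(I+\mathbb Z)/N\mathbb Z$ for which $(W(x-\frac12),W(x+\frac12)]$ contains an integer. Then $|Z|=p$, $|Z\cap I|=k-1$, and $Z$ has discrepancy at most 3.

The cell of a point $x\in I\setminus Z$ has mass less than 1. By Lemma 7(a), $U(x)\le\min U+O(\log N)$. The cell of a point $\zeta\in Z\setminus I$ has positive mass, so $U(\zeta)\ge\max U-O(\log N)$.

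The polynomials $g\in\mathcal P$ vanishing on $Z\cap I$ form a subspace of codimension $k-1$. Each satisfies $g=\sum_{\zeta\in Z\setminus I}g(\zeta)g_\zeta$. By (9),
$$\max_I|g|\le N^{O(1)}e^{-Nr(\tau_{k-1})}\|g\|_\infty .$$
Since $\|g\|_\infty$ is at most $\sqrt p$ times the norm of the coefficient vector, the min–max principle for $V(I)^{\mathsf T}$ gives (10).

Finally, $\eta_\tau$ increases with $\tau$ on $J$, decreases off $J$, and has constant total mass. Hence $\|\eta_{\tau_k}-\eta_{\tau_{k-1}}\|_1\le2$. Splitting $\mathcal L=\mathcal L_*+(\mathcal L-\mathcal L_*)$ shows that the two potentials differ by $O(\log N)$. So $Nr(\tau_k)=Nr(\tau_{k-1})+O(\log N)$. ∎

Apply Theorems 1 and 3 to the smallest singular value for $(jN,jp,jq)$, and let $j\to\infty$. This gives
$$r(\tau_*)=\rho.\tag{11}$$

## 5. Proof of Theorem 2

The second inequality is (7). For the first, we must discretize the density without losing powers of $N$. We round the zeros in one direction and estimate above the real axis, as in multiplier constructions of Beurling–Malliavin type [7].

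Put $Y=1/\alpha$. Fix a node of $X$ and translate it to $0$. By (8), it suffices to find $g\in\mathcal P$ with $g(0)=1$, $g=0$ on $X\setminus\{0\}$, and
$$\int_0^N|g|^2\lesssim q^2e^{2N\rho}/Y.\tag{12}$$

Let $\eta=\eta_{\tau_*}\circ\varphi$, with potential $U$. Since $\eta_{\tau_*}=1$ on $J$, the measure $\nu=(\eta-1_E)\,dx$ is nonnegative. Its mass is $p-q$. If $p>q$, divide $[0,N]$ into consecutive intervals $J_1,\dots,J_{p-q}$ of $\nu$-mass 1, and let $\zeta_j$ be the point of $J_j$ nearest to $N/2$. Define
$$g(z)=\prod_\zeta\frac{\sin h(\zeta-z)}{\sin h\zeta},$$
where $\zeta$ runs over $X\setminus\{0\}$ and the $\zeta_j$. A product of $m<p$ such factors belongs to $\mathcal P$ after multiplication by $e^{ihmz}$, which does not change its modulus on $\mathbb R$.

Let $z=x+iY$ with $|x|\le N/2$. Each factor has modulus at $x$ no larger than at $z$. Put $\Phi(u)=\mathcal L(z-u)-\mathcal L(u)$, so that $\log|g(z)|=\sum_\zeta\Phi(\zeta)$.

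The function $U(z)-hp\operatorname{Im}z$ is bounded and harmonic in the upper half-plane, and $hpY=\pi$. Lemma 7(b) and (11) therefore give
$$\int_0^N\Phi\,\eta=U(z)-U(0)\le N\rho+\pi .\tag{13}$$
We compare the sum with this integral in three parts.

*The other nodes.* Since $\mathcal L$ is concave on $(0,N)$, its value at a node is at least its average over that node's cell. Since $Y\ge1$,
$$|\partial_u^2\mathcal L(z-u)|\le \frac{h^2}{|\sin h(z-u)|^2}\lesssim\frac1{1+\operatorname{dist}(x-u,N\mathbb Z)^2}.$$
By separation, the midpoint errors sum to $O(1)$. Hence
$$\sum_{\zeta\in X\setminus\{0\}}\Phi(\zeta)\le\int_{E\setminus(-\frac12,\frac12)}\Phi+O(1).$$

*The cell at $0$.* Since $|\sin hz|\asymp|z|/N$, we have $\int_{-1/2}^{1/2}\Phi=\log|z|+O(1)$.

*The remaining zeros.* Write
$$\Phi(u)=\log|\sin hz|+\log|\cot hu-\cot hz| .$$
On $(0,N)$, this function decreases up to the point $u_0$ where $\cot hu_0=\operatorname{Re}\cot hz$, and then increases. Its minimum on $J_j$ is attained at the point of $J_j$ nearest to $u_0$. That point is $\zeta_j$ unless $J_j$ meets the interval between $u_0$ and $N/2$. Over the intervals that do meet it, the differences $\Phi(\zeta_j)-\min_{J_j}\Phi$ telescope. Therefore
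$$\sum_j\Phi(\zeta_j)-\int\Phi\,d\nu\le\Phi(N/2)-\Phi(u_0)=\frac12\log\Big(1+\frac{\sin^22hx}{\sinh^22hY}\Big)\le\log\frac{|z|}Y .$$

Combine the three estimates with (13). The terms $\log|z|$ cancel, leaving
$$|g(x+iY)|\lesssim e^{N\rho}/Y.\tag{14}$$
If $p<12q$, then $N<12qY$, and (14) implies (12).

Suppose that $p\ge12q$. We gain decay by deleting the zero $\zeta_1$, so we first locate it. Put $S=\sin(\pi\alpha/2)$, $v_0=\sin(\pi\beta/2)$ and $v=|\sin hx|$. If $\pi qY/2\le|x|\le N/2$, then $v\ge\pi\beta/\alpha\ge2v_0/S$. For such $x$,
$$\sin^2\frac{\pi\eta_{\tau_*}(x)}2=\frac{1-w_{\tau_*}(2hx)}2=\frac{S^2v^2-v_0^2}{v^2-v_0^2}\ge\frac34S^2 ,$$
and so $\eta_{\tau_*}(x)\ge\alpha/2$.

Because $\varphi$ preserves measure, $\nu$ has density at least $\alpha/2$ outside a set of measure $\pi qY$. Hence $\nu([0,6qY])\ge(6-\pi)q/2>1$, and $\zeta_1\le6qY$.

Delete the factor at $\zeta_1$. The resulting function $g_1$ still equals 1 at $0$ and vanishes on $X\setminus\{0\}$. By (14),
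$$|g_1(x)|\le|g_1(x+iY)|\lesssim\frac{e^{N\rho}}Y\cdot\frac{qY}{Y+\operatorname{dist}(x-\zeta_1,N\mathbb Z)} .$$
Squaring and integrating gives (12). ∎
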